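\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the splitting lemma for\\ nonsmooth functionals on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gromoll--Meyer splitting lemma reduces the study of a degenerate
critical point to finite dimensions. G.~Lu extended it to functionals that
are continuously directionally differentiable on a Hilbert space $H$ and
more regular on a densely embedded Banach space $X$. We give a short,
self-contained proof of his theorem with all its conclusions. The change of
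variables moves each point along its orbit under the linear flow
$u^++u^-\mapsto e^tu^++e^{-t}u^-$ until the functional takes the required
value. One monotonicity inequality and the intermediate value theorem
produce both this map and its inverse. They replace the Morse--Palais lemma
of Duc, Hung and Khai on which the earlier proof rests.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

To apply Morse theory one has to compute critical groups, and at a
degenerate critical point this is usually done with the splitting lemma of
Gromoll and Meyer \cite{GrM}. Its standard versions \cite{Ch,MaWi} concern
$C^2$ functionals on Hilbert spaces. Many variational integrals are not
$C^2$ on the Hilbert space where they satisfy the Palais--Smale condition.
An example is the action
\[
\int_0^1L(t,x(t),\dot x(t))\,dt
\]
of a fiberwise strongly convex Lagrangian of quadratic growth. It is $C^2$
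on the space of $C^1$ loops, but in general not on the space of $W^{1,2}$
loops.

Lu \cite[Theorem 2.1]{Lu1} proved a splitting lemma for such a pair of
spaces. After a Lyapunov--Schmidt reduction, his proof uses a parameterized
form of the Morse--Palais lemma of Duc, Hung and Khai \cite{DHK}. The later
variant in \cite{Lu2} also relies on \cite{DHK}, and we know of no proof of
Lu's theorem by another route. The purpose of this paper is to give a
simpler one.

\subsection{Notation and terminology}

We keep the notation of \cite{Lu1}. All spaces are real, $\theta$ is the
origin, and $B_E(\theta,r)$ is the open ball of radius $r$ in a normed
space $E$. We write $L_s(H)$ for the bounded self-adjoint operators on a
Hilbert space $H$, and $C^{2-0}$ for the class of $C^1$ functions with
locally Lipschitz derivative.

A map $S$ between normed spaces, defined on an open set, is
\emph{continuously directionally differentiable} if
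$DS(x)(u)=\frac{d}{dt}S(x+tu)|_{t=0}$ exists and is jointly continuous in
$(x,u)$. Such a map has continuous partial derivatives on every
finite-dimensional affine subspace, so it is $C^1$ there. It is also locally
Lipschitz: continuity at $(x_0,\theta)$ and homogeneity in $u$ give
$\|DS(x)(u)\|\le C\|u\|$ for $x$ near $x_0$, and the mean value inequality
applies.

The map $S$ is \emph{strictly Fr\'echet differentiable} at $\theta$ if, for
a bounded linear operator $S'(\theta)$, the Lipschitz constant of
$S-S'(\theta)$ on the ball of radius $r$ about $\theta$ tends to $0$ with
$r$. This notion obeys the usual chain rule.

\subsection{Method and overview}

After the reduction one has a family of functions $F(z,\cdot)$ on
$H^+\oplus H^-$, to be transformed into
$q(u)=\|u^+\|^2-\|u^-\|^2$. The construction in \cite{DHK,Lu1} maximizes
$F$ over the negative variable, studies the maximizer and the maximal
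value, and performs two radial rescalings. It then proves separately that
the resulting map is injective, covers a ball and has a continuous inverse.
This takes seven lemmas and three inequalities for $F$. It uses compactness
of the parameter space and of balls in $H^-$, and the cases $H^+=\{\theta\}$
and $H^-=\{\theta\}$ are treated on their own.

We use only the fact that $F$ and $q$ both increase, at a controlled rate,
along the orbits of
\[
T_tu=e^tu^++e^{-t}u^-.
\]
We send $u$ to the point of its orbit where $F$ equals $q(u)$. Exchanging
the roles of $F$ and $q$ gives the inverse map, so a single lemma about
monotone functions of one variable proves everything. This step needs no
maximization, no compactness and no case distinction on $H^+$ and $H^-$.
Since each point is only multiplied by two scalars, the assertions about
$X$ and $H^-$ can be read off at once.

Several ingredients are known. That a function increases along a linear
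hyperbolic flow is Uhlenbeck's notion of weak nondegeneracy \cite{Uh}; see
\cite[\S2]{ACS} for a recent use. The differential inequality in
Lemma~\ref{lem:3.3} is one of the three checked in \cite[Lemma 3.5]{Lu1}.
Matching level sets along orbits is familiar from the topological
classification of linear flows \cite[\S22]{Ar}. Lemma~\ref{lem:3.1} is the
usual reduction, with condition (C2) used as by Jiang \cite{JM}.
Lemma~\ref{lem:3.2} shortens the weak compactness argument of
\cite[Lemma 3.4]{Lu1}, which is traced there to Skrypnik and Vakhrameev.
Our contribution is Theorem~\ref{th:A.1} with its proof, which obtains the
normal form from that one inequality.

Section~\ref{sec:2} states the theorem, Section~\ref{sec:3} proves it, and
Section~\ref{sec:4} records some consequences of the construction.
Appendix~\ref{app:A} contains the argument along orbits, and
Appendix~\ref{app:B} proves two standard facts from functional analysis.
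The appendices do not depend on Section~\ref{sec:3}, and no result of
\cite{DHK} or \cite{Lu1} is used in the proof.

\section{Statement of the main result}\label{sec:2}

Let $H$ be a Hilbert space with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and let $(X,\|\cdot\|_X)$ be a Banach space. Let $V$ be an open
neighborhood of $\theta$ in $H$, and write $V^X$ for $V\cap X$ with the
topology of $X$. The hypotheses of \cite{Lu1} on these spaces and on
$\cL:V\to\R$ are as follows.
\begin{enumerate}
\item[\bf (S)] $X$ is a dense subspace of $H$, and $\|x\|\le\|x\|_X$ on $X$.
\item[\bf (F1)] $\cL$ is continuously directionally differentiable.
\item[\bf (F2)] $D\cL(x)(u)=(A(x),u)$ for $x\in V^X$ and $u\in X$, where
$A:V^X\to X$ is continuously directionally differentiable, and is strictly
Fr\'echet differentiable at $\theta$.
\item[\bf (F3)] $(DA(x)(u),v)=(B(x)u,v)$ for $x\in V^X$ and $u,v\in X$,
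where $B(x)\in L_s(H)$.
\item[\bf (C1)] $\theta$ is a critical point of $\cL|_{V^X}$, and $0$ is
not an accumulation point of the spectrum of $B(\theta)$.
\item[\bf (C2)] Every $u\in H$ with $B(\theta)u\in X$ lies in $X$.
\item[\bf (D)] $B(x)=P(x)+Q(x)$ for $x\in V^X$, with $P(x)$ positive
definite and $Q(x)$ compact on $H$, and
\begin{enumerate}
\item[\bf (D1)] the eigenvectors of $B(\theta)$ with negative eigenvalues
lie in $X$.
\end{enumerate}
Moreover, whenever $x_n\in V\cap X$ and $\|x_n\|\to0$,
\begin{enumerate}
\item[\bf (D2)] $\|P(x_n)u-P(\theta)u\|\to0$ for each $u\in H$;
\item[\bf (D3)] $Q(x_n)\to Q(\theta)$ in operator norm;
\item[\bf (D4)] for some $C_0>0$ and all large $n$,
$(P(x_n)u,u)\ge C_0\|u\|^2$ on $H$.
\end{enumerate}
\end{enumerate}

Let $H^0$, $H^+$, $H^-$ be the kernel and the positive and negative
spectral subspaces of $B(\theta)$, with orthogonal projections $P^0$,
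$P^+$, $P^-$. Put $H^\pm=H^+\oplus H^-$ and $X^\pm=X\cap H^\pm$, and write
$u^+=P^+u$, $u^-=P^-u$. By Proposition~\ref{prop:B.1}, $H^0\oplus H^-$ is a
finite-dimensional subspace of $X$. The two norms are therefore equivalent
on it.

\begin{theorem}[{Lu \cite[Theorem 2.1]{Lu1}}]\label{th:2.1}
Assume {\rm (S), (F1)--(F3), (C1), (C2)} and {\rm (D)}. For some
$\epsilon>0$ there is a unique Lipschitz map
$h:B_{H^0}(\theta,\epsilon)\to X^\pm$ with
\begin{equation}\label{e:2.1}
h(\theta)=\theta,\qquad (I-P^0)A(z+h(z))=\theta\quad
\forall z\in B_{H^0}(\theta,\epsilon),
\end{equation}
and there is an origin-preserving homeomorphism
\[
\Phi:\Omega:=B_{H^0}(\theta,\epsilon)\times
\bigl(B_{H^+}(\theta,\epsilon)+B_{H^-}(\theta,\epsilon)\bigr)\to W
\]
onto an open neighborhood $W$ of $\theta$ in $H$. It has the form
$\Phi(z,u)=z+h(z)+\phi_z(u)$ with $\phi_z(u)\in H^\pm$, and for
$(z,u)\in\Omega$,
\begin{gather}
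\cL(\Phi(z,u))=\|u^+\|^2-\|u^-\|^2+\cL(z+h(z)),\label{e:2.2}\\
\Phi(z,u)\in X\quad\text{whenever }u^+\in X.\label{e:2.3}
\end{gather}
Furthermore:
\begin{enumerate}
\item[\bf (a)] $\Phi(z,\theta)=z+h(z)$, and $\phi_z(u)\in H^-$ if and only
if $u^+=\theta$.
\item[\bf (b)] $\Phi$ maps
$B_{H^0}(\theta,\epsilon)\times B_{H^-}(\theta,\epsilon)$ homeomorphically
onto its image also when both sets carry the topologies induced by $X$.
\end{enumerate}
The map $h$ and the function $\cL^\circ(z):=\cL(z+h(z))$ have the following
properties.
\begin{enumerate}
\item[\bf (i)] $h$ is strictly Fr\'echet differentiable at $\theta$, and
for $z\in H^0$,
\[
h'(\theta)z=-[(I-P^0)A'(\theta)|_{X^\pm}]^{-1}(I-P^0)A'(\theta)z=\theta.
\]
\item[\bf (ii)] $\cL^\circ$ is $C^{2-0}$, with
$d\cL^\circ(z)(\zeta)=(A(z+h(z)),\zeta)$ for $\zeta\in H^0$. The map
$d\cL^\circ$ is strictly Fr\'echet differentiable at $\theta$, and
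$d^2\cL^\circ(\theta)=0$.
\item[\bf (iii)] If $\theta$ is isolated among the critical points of
$\cL|_{V^X}$, it is isolated among those of $\cL^\circ$.
\end{enumerate}
\end{theorem}

The statement in \cite{Lu1} assumes $H^0\ne\{\theta\}$ and treats the
nondegenerate case in a remark. The proof below covers both cases.

\section{Proof of Theorem~\ref{th:2.1}}\label{sec:3}

We construct $h$, estimate $B(x)$, and deduce the inequality required by
Theorem~\ref{th:A.1}.

\begin{lemma}\label{lem:3.1}
For every sufficiently small $\rho>0$, exactly one continuous map
$h:B_{H^0}(\theta,\rho)\to X^\pm$ satisfies \eqref{e:2.1} on this ball. It
is Lipschitz, and {\rm (i)--(iii)} hold.
\end{lemma}

\begin{proof}
{\bf Step 1}. By (C1) and (F2), $A(\theta)=\theta$. The map
\[
G:V^X\to X,\qquad G(x)=P^0x+(I-P^0)A(x),
\]
is strictly Fr\'echet differentiable at $\theta$. Its derivative
$(P^0+B(\theta))|_X$ is an automorphism of $X$ by
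Proposition~\ref{prop:B.1}. Apply Proposition~\ref{prop:B.2} on a ball
$O\subset V^X$ so small that $A$ is Lipschitz on it. For small $\rho$ and
$z\in B_{H^0}(\theta,\rho)$, put
\[
\gamma(z)=(G|_O)^{-1}(z),\qquad h(z)=\gamma(z)-z.
\]
The equation $G(\gamma(z))=z$ says exactly that $h(z)\in X^\pm$ and
$A(\gamma(z))\in H^0$, which gives \eqref{e:2.1}. The map $\gamma$ is
Lipschitz and strictly Fr\'echet differentiable at $\theta$. Since
$G'(\theta)$ is the identity on $H^0$, we have $\gamma'(\theta)z=z$, that
is, $h'(\theta)=0$. As $A'(\theta)$ vanishes on $H^0$, this is (i).

If $h_1$ is another continuous solution, then $G(z+h_1(z))=z$. The set
$\{h_1=h\}$ is closed and contains $\theta$. It is also open, because $G$
is injective on the open set $O$. So it is the whole ball.

{\bf Step 2}. By the mean value theorem,
$\cL^\circ(z')-\cL^\circ(z)=(A(p),\gamma(z')-\gamma(z))$ for some $p$
between $\gamma(z)$ and $\gamma(z')$. Since $A$ and $\gamma$ are Lipschitz
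and $A(\gamma(z))\in H^0$ is orthogonal to $h(z')-h(z)$,
\[
\cL^\circ(z')-\cL^\circ(z)=(A(\gamma(z)),z'-z)+O(\|z'-z\|^2).
\]
Thus $\nabla\cL^\circ=A\circ\gamma$. This map is Lipschitz, and it is
strictly Fr\'echet differentiable at $\theta$ with derivative
$B(\theta)|_{H^0}=0$. This proves (ii). It also shows that the continuous
injection $\gamma$ takes critical points of $\cL^\circ$ to critical points
of $\cL|_{V^X}$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:3.2}
There are $c\in(0,1]$ and $\delta>0$ with $B_H(\theta,2\delta)\subset V$
such that, for all $x\in X\cap B_H(\theta,2\delta)$,
\[
(B(x)u,u)\ge2c\|u\|^2\ \text{ on }H^+,\qquad
(B(x)u,u)\le-2c\|u\|^2\ \text{ on }H^-.
\]
\end{lemma}

\begin{proof}
By (D2) and (D3), $B(x)u\to B(\theta)u$ for each $u\in H$ as $\|x\|\to0$.
The convergence is uniform on the unit sphere of the finite-dimensional
space $H^-$, so the second inequality follows from \eqref{e:B.1}.

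If the first fails for all $c$ and $\delta$, there are $x_n\in V\cap X$
with $\|x_n\|\to0$ and unit vectors $u_n\in H^+$ with
$(B(x_n)u_n,u_n)<1/n$. Passing to a subsequence, write $u_n=u+w_n$ with
$u\in H^+$ and $w_n\rightharpoonup\theta$. Then $\|w_n\|^2\to1-\|u\|^2$,
and
\[
(B(x_n)u_n,u_n)=(B(x_n)u,u+2w_n)+(P(x_n)w_n,w_n)+(Q(x_n)w_n,w_n).
\]
The first term tends to $(B(\theta)u,u)$. The last tends to $0$ by (D3) and
the compactness of $Q(\theta)$. By \eqref{e:B.1} and (D4), the lower limit
of the sum is at least $a_0\|u\|^2+C_0(1-\|u\|^2)>0$, a contradiction.
\end{proof}

Take $\rho$ so small that $\|\gamma(z)\|<\delta$ on
$Z:=B_{H^0}(\theta,\rho)$, and let $D=B_{H^\pm}(\theta,\delta)$. For
$(z,u)\in Z\times D$ set
\[
F(z,u)=\cL(\gamma(z)+u)-\cL(\gamma(z)).
\]
Then $F$ is continuous and $F(z,\theta)=0$. On $H^\pm$ we use the flow
$T_tu=e^tu^++e^{-t}u^-$ and the form $q(u)=\|u^+\|^2-\|u^-\|^2$.

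\begin{lemma}\label{lem:3.3}
If $z\in Z$, $t\ge0$ and $u,T_tu\in D$, then
\[
F(z,T_tu)-F(z,u)\ge c\,[q(T_tu)-q(u)].
\]
\end{lemma}

\begin{proof}
Since $F$ is continuous, $D$ is open and $X^\pm$ is dense in $H^\pm$, we
may assume $u\in X^\pm$. For $0\le s\le t$ the point $v=T_su$ lies in $X$,
and it lies in $D$ because $\|T_su\|^2$ is convex in $s$. The velocity of
this plane curve is $v^+-v^-$, which is orthogonal to
$A(\gamma(z))\in H^0$. By (F1)--(F3) and the mean value theorem, there is a
point $p$ between $\gamma(z)$ and $\gamma(z)+v$ such that
\begin{align*}
\frac{d}{ds}F(z,T_su)
&=\bigl(A(\gamma(z)+v)-A(\gamma(z)),\,v^+-v^-\bigr)\\
&=\bigl(B(p)(v^++v^-),\,v^+-v^-\bigr)\\
&=(B(p)v^+,v^+)-(B(p)v^-,v^-)\\
&\ge 2c\|v\|^2=c\,\frac{d}{ds}q(T_su).
\end{align*}
Here the mixed terms cancel because $B(p)$ is self-adjoint, and the
inequality is Lemma~\ref{lem:3.2}. Integrate from $0$ to $t$.
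\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th:2.1}]
By Lemma~\ref{lem:3.3}, Theorem~\ref{th:A.1} applies to $F$ with $E=H^\pm$.
It gives a homeomorphism $(z,u)\mapsto(z,\phi_z(u))$ between open
neighborhoods $U$ and $U'$ of $Z\times\{\theta\}$ in $Z\times D$, such that
\begin{equation}\label{e:3.1}
F(z,\phi_z(u))=q(u),\qquad \phi_z(u)=e^\tau u^++e^{-\tau}u^-
\end{equation}
for some real $\tau$ depending on $(z,u)$. Choose $\epsilon\le\rho$ with
$\Omega\subset U$. The map $(z,u)\mapsto\gamma(z)+u$ is a homeomorphism
from $Z\times H^\pm$ onto the open set $Z+H^\pm$, with inverse
$x\mapsto(P^0x,x-\gamma(P^0x))$. Hence
\[
\Phi(z,u):=\gamma(z)+\phi_z(u)
\]
maps $\Omega$ homeomorphically onto an open neighborhood $W$ of $\theta$ in
$H$.

The first identity in \eqref{e:3.1} is \eqref{e:2.2}. The second gives (a),
and it gives \eqref{e:2.3} because $\gamma(z)$ and $u^-$ lie in $X$.

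For (b), note that the two topologies agree on the finite-dimensional
domain. There $\phi_z(u)$ stays in $H^-$, so it is continuous as a map into
$X$, as is $\gamma$. The inverse of $\Phi$ is continuous for the topology
of $H$, and hence for the finer topology of $X$. The remaining assertions
are contained in Lemma~\ref{lem:3.1}.
\end{proof}

\section{Concluding remarks}\label{sec:4}

\begin{remark}
The inverse $\psi_z$ of $\phi_z$ has a closed form. The flow preserves the
directions of $u^+$ and $u^-$ and the product of their norms, and
$q(\psi_z(u))=F(z,u)$. Hence, with $F=F(z,u)$ and
$R=(F^2+4\|u^+\|^2\|u^-\|^2)^{1/2}$,
\[
\psi_z(u)=\sqrt{\frac{R+F}{2}}\,\frac{u^+}{\|u^+\|}
+\sqrt{\frac{R-F}{2}}\,\frac{u^-}{\|u^-\|},
\]
where a term with zero denominator is omitted. When $H^-=\{\theta\}$ this
is the radial rescaling of \cite{DHK}.
\end{remark}

\begin{remark}
Condition (D) is used only to obtain Proposition~\ref{prop:B.1}(i) and
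Lemma~\ref{lem:3.2}. Their conclusions are part of the alternative
condition (D$'$) in \cite[Remark 2.3]{Lu1}, so the proof also works under
that condition.
\end{remark}

\begin{remark}
Let $(\widehat H,\widehat X,\widehat\cL,\widehat A,\widehat B)$ be a second
set of data as in Section~\ref{sec:2}. Let $J:H\to\widehat H$ be a linear
isometric embedding that maps $X$ continuously into $\widehat X$. Suppose
that $\widehat\cL\circ J=\cL$ and $\widehat A\circ J=J\circ A$ near
$\theta$, and that $\widehat B(\theta)J=JB(\theta)$. Then $J$ intertwines
the spectral projections, so it commutes with $T_t$, preserves $q$ and
satisfies $\widehat G\circ J=J\circ G$. Near the origin it follows that
$\widehat\gamma(Jz)=J\gamma(z)$ and $\widehat F(Jz,Ju)=F(z,u)$. Uniqueness
in Lemma~\ref{lem:A.2} now gives
\[
\widehat\Phi(Jz,Ju)=J\Phi(z,u)\qquad\text{for small }(z,u).
\]
The corresponding property of the map in \cite[Theorem 6.1]{Lu1} is proved
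under the further assumption that the two Morse indices agree.
\end{remark}

\appendix
\section{A parameterized Morse--Palais lemma}\label{app:A}

Let $E=E^+\oplus E^-$ be an orthogonal decomposition of an inner product
space, and let $Z$ be a topological space. Fix $D=B_E(\theta,\delta)$ and
$c\in(0,1]$. As before, put
\[
T_tu=e^tu^++e^{-t}u^-,\qquad q(u)=\|u^+\|^2-\|u^-\|^2.
\]
The \emph{orbit} of $u$ is $\{T_tu:t\in\R\}$. Call a continuous function
$f:Z\times D\to\R$ \emph{admissible} if $f(z,\theta)=0$ for all $z$ and
\begin{equation}\label{e:A.1}
f(z,T_tu)-f(z,u)\ge c\,[q(T_tu)-q(u)]
\quad\text{whenever }t\ge0\text{ and }u,T_tu\in D.
\end{equation}
Since $\frac{d}{dt}q(T_tu)=2\|T_tu\|^2$, the function $(z,u)\mapsto q(u)$
is admissible, and every admissible function increases strictly along every
nonzero orbit in $D$.

\begin{theorem}\label{th:A.1}
Let $F$ be admissible. There is a homeomorphism
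$\phi(z,u)=(z,\phi_z(u))$ between two open neighborhoods $U$ and $U'$ of
$Z\times\{\theta\}$ in $Z\times D$ such that $\phi_z(u)$ lies on the orbit
of $u$ and $F(z,\phi_z(u))=q(u)$.
\end{theorem}

Both $\phi$ and its inverse come from the next lemma.

\begin{lemma}\label{lem:A.2}
Let $f$ and $g$ be admissible, and let
\[
N=\bigl\{(z,u)\in Z\times D:\ \|u\|^2+c^{-1}|f(z,u)-g(z,u)|<\delta^2\bigr\}.
\]
For each $(z,u)\in N$, exactly one point $w\in D$ on the orbit of $u$
satisfies $f(z,w)=g(z,u)$. This point depends continuously on $(z,u)$.
\end{lemma}

\begin{proof}
Along an orbit, $\|u^+\|^2$ and $\|u^-\|^2$ vary in opposite directions.
Together with \eqref{e:A.1}, this shows that any $u,w\in D$ on the same
orbit satisfy
\begin{equation}\label{e:A.2}
\|w\|^2\le\|u\|^2+|q(w)-q(u)|\le\|u\|^2+c^{-1}|f(z,w)-f(z,u)|.
\end{equation}

{\bf Step 1} (existence and uniqueness). For $u=\theta$ we have $w=\theta$.
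Let $u\ne\theta$. Since $\|T_tu\|^2$ is convex in $t$, the set
$I=\{t:T_tu\in D\}$ is an open interval containing $0$. The function
$k(t)=f(z,T_tu)$ is continuous and strictly increasing on $I$, which gives
uniqueness. If $k$ omits the value $g(z,u)$, it stays on one side of it.

Suppose $k<g(z,u)$ on $I$. For $t\in I$ with $t\ge0$, \eqref{e:A.2} gives
\[
\|T_tu\|^2\le\|u\|^2+c^{-1}|g(z,u)-f(z,u)|<\delta^2.
\]
The middle term does not depend on $t$, so the forward orbit never leaves
$D$. This forces $u^+=\theta$, and then $T_tu\to\theta$ as $t\to+\infty$.
Hence $g(z,u)\ge\lim k(t)=0$. But $g(z,T_tu)$ increases strictly to $0$, so
$g(z,u)<0$, a contradiction. If $k>g(z,u)$ on $I$, the same argument
applies with $t\to-\infty$ and the roles of $u^+$ and $u^-$ exchanged.

{\bf Step 2} (continuity). By \eqref{e:A.2},
$\|w\|^2\le\|u\|^2+c^{-1}|g(z,u)-f(z,u)|$. This gives continuity at the
points $(z_0,\theta)$. Now let $(z_0,u_0)\in N$ with $u_0\ne\theta$, and
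write $w(z_0,u_0)=T_\tau u_0$. For small $s>0$, the conditions
\[
T_{\tau-s}u,\ T_{\tau+s}u\in D,\qquad
f(z,T_{\tau-s}u)<g(z,u)<f(z,T_{\tau+s}u)
\]
hold at $(z_0,u_0)$, and hence in a neighborhood of it. There
$w(z,u)=T_tu$ with $|t-\tau|<s$. Since $(t,u)\mapsto T_tu$ is continuous,
so is $w$ at $(z_0,u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A.1}]
Apply the lemma with $(f,g)=(F,q)$ and with $(f,g)=(q,F)$. The set $N$ is
the same in both cases, and it is an open neighborhood of
$Z\times\{\theta\}$. We obtain continuous maps $\phi,\psi:N\to Z\times D$
that preserve $z$, move $u$ along its orbit, and satisfy
\[
F(z,\phi_z(u))=q(u),\qquad q(\psi_z(u))=F(z,u).
\]
The sets $U=\phi^{-1}(N)$ and $U'=\psi^{-1}(N)$ are open and contain
$Z\times\{\theta\}$. Let $(z,u)\in U$ and $w=\phi_z(u)$. Then $u$ is a
point of $D$ on the orbit of $w$ with $q(u)=F(z,w)$, so $\psi_z(w)=u$ by
uniqueness. Thus $\phi(U)\subset U'$ and $\psi\circ\phi=\mathrm{id}$ on
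$U$. By symmetry, $\psi(U')\subset U$ and $\phi\circ\psi=\mathrm{id}$ on
$U'$.
\end{proof}

\section{Two facts from functional analysis}\label{app:B}

\begin{proposition}\label{prop:B.1}
Under the hypotheses of Theorem~\ref{th:2.1} the following hold.
\begin{enumerate}
\item[\bf (i)] $H^0\oplus H^-$ is a finite-dimensional subspace of $X$, and
for some $a_0>0$,
\begin{equation}\label{e:B.1}
(B(\theta)u,u)\ge a_0\|u\|^2\ \text{ on }H^+,\quad
(B(\theta)u,u)\le-a_0\|u\|^2\ \text{ on }H^-.
\end{equation}
\item[\bf (ii)] $P^0$, $P^+$ and $P^-$ restrict to bounded operators on
$X$, and $X^\pm$ is dense in $H^\pm$.
\item[\bf (iii)] $A'(\theta)=B(\theta)|_X$, and $P^0+B(\theta)$ restricts
to automorphisms of the Banach spaces $X$ and $X^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Condition (D4) for the constant sequence $\theta$ gives
$(P(\theta)u,u)\ge C_0\|u\|^2$. On the spectral subspace $Y$ of $B(\theta)$
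for $(-\infty,C_0/2]$ we therefore have
$(Q(\theta)u,u)\le-\frac12C_0\|u\|^2$. A compact operator maps an infinite
orthonormal sequence to a null sequence, so $\dim Y<\infty$. Thus $Y$ is
spanned by finitely many eigenvectors and contains $H^0\oplus H^-$, while
$B(\theta)\ge C_0/2$ on $Y^\perp$. This gives \eqref{e:B.1}. Finally,
$H^0\subset X$ by (C2) and $H^-\subset X$ by (D1).

(ii) By (i), $P^0$ and $P^-$ are bounded from $H$ into $X$, and
$P^+=I-P^0-P^-$. The space $X^\pm=(I-P^0)X$ is dense in $H^\pm$ by (S).

(iii) The first claim follows from (F3) and the density of $X$. So
$P^0+B(\theta)$ is bounded on $X$, and it is bijective on $H$ by
\eqref{e:B.1}. If $(P^0+B(\theta))u\in X$, then $B(\theta)u\in X$, and
$u\in X$ by (C2). The operator is therefore bijective on $X$, and it
preserves the decomposition $X=H^0\oplus X^\pm$. The open mapping theorem
finishes the proof.
\end{proof}

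The second fact is the inverse function theorem for strict derivatives; see
Leach \cite{Le}.

\begin{proposition}\label{prop:B.2}
Let $G$ map a neighborhood of $\theta$ in a Banach space $X$ into $X$, with
$G(\theta)=\theta$. Suppose that $G$ is strictly Fr\'echet differentiable
at $\theta$ and that $G'(\theta)$ is an automorphism. Then $G$ maps every
small open ball $O$ about $\theta$ bijectively onto an open set. The
inverse is Lipschitz, and it is strictly Fr\'echet differentiable at
$\theta$ with derivative $G'(\theta)^{-1}$.
\end{proposition}

\begin{proof}
After composing with $G'(\theta)^{-1}$ we may write $G=I+R$, where the
Lipschitz constant $k_r$ of $R$ on $B_X(\theta,r)$ tends to $0$ with $r$.
Let $O=B_X(\theta,r)$ with $k_r\le\frac12$. Then
$\|x-x'\|_X\le2\|G(x)-G(x')\|_X$ on $O$. If the closed ball of radius $s$
about $x_0$ lies in $O$ and $\|y-G(x_0)\|_X\le s/2$, then $x\mapsto y-R(x)$
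is a contraction of this ball into itself. Hence $y\in G(O)$, and $G(O)$ is
open. Finally, $G^{-1}-I=-R\circ G^{-1}$ has Lipschitz constant at most
$2k_{2s}$ on $B_X(\theta,s)$ for small $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Ordinary Differential Equations},
Springer, Berlin, 1992.

\bibitem{ACS} L. Asselle, S. Cingolani and M. Starostka, Morse homology for
strongly indefinite functionals on Banach spaces, arXiv:2602.20863.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and
Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

\bibitem{DHK} D. M. Duc, T. V. Hung and N. T. Khai, Morse--Palais lemma for
nonsmooth functionals on normed spaces, \emph{Proc. Amer. Math. Soc.}
{\bf 135} (2007), 921--927.

\bibitem{GrM} D. Gromoll and W. Meyer, On differentiable functions with
isolated critical points, \emph{Topology} {\bf 8} (1969), 361--369.

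\bibitem{JM} M. Jiang, A generalization of Morse lemma and its
applications, \emph{Nonlinear Anal.} {\bf 36} (1999), 943--960.

\bibitem{Le} E. B. Leach, A note on inverse function theorems,
\emph{Proc. Amer. Math. Soc.} {\bf 12} (1961), 694--697.

\bibitem{Lu1} G. Lu, The splitting lemmas for nonsmooth functionals on
Hilbert spaces I, \emph{Discrete Contin. Dyn. Syst.} {\bf 33} (2013),
2939--2990; arXiv:1211.2127. Numbering follows the version dated June 10,
2014.

\bibitem{Lu2} G. Lu, Morse theory methods for quasi-linear elliptic systems
of higher order, arXiv:1702.06667.

\bibitem{MaWi} J. Mawhin and M. Willem, \emph{Critical Point Theory and
Hamiltonian Systems}, Springer, New York, 1989.

\bibitem{Uh} K. Uhlenbeck, Morse theory on Banach manifolds,
\emph{Bull. Amer. Math. Soc.} {\bf 76} (1970), 105--106.

\end{thebibliography}

\end{document}
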